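\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Recurrence and Ergodicity of a Pingpong]{Recurrence and Ergodicity of a Piecewise Smooth Pingpong in a Gravity Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ball bouncing elastically, under gravity $g$, on a wall whose height $f(t)$ is periodic and piecewise $C^3$. If $\ddot f$ avoids $[-g,0]$, we prove that the system is recurrent and that the tail of the return time to low energy has exact order $1/\log n$. The wall may have any finite number of singularities per period, and $\ddot f$ may change sign at them. We also settle Zhou's problem on the ergodicity of the collision map. The map is ergodic whenever $\ddot f<-g$. For walls with one singularity and $\ddot f>0$, it is ergodic if $1/(g+\ddot f)$ is concave, but it has elliptic islands for an open set of such walls. Among conditions that confine $\ddot f$ to an open set, our conditions for recurrence and for ergodicity are necessary and sufficient.
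\end{abstract}

\maketitle

\section{Introduction}

The pingpong models of Fermi \cite{Fermi} and Ulam \cite{Ulam} ask whether a periodically moving wall can give unbounded energy to a particle. An orbit is called escaping if its energy tends to infinity, and oscillatory if it is unbounded but not escaping. Between two walls, a sufficiently smooth motion produces only bounded orbits \cite{LaLe,Pu83}, while a piecewise linear one can produce escaping orbits \cite{Zhar}. De Simoi and Dolgopyat showed that, with one singularity per period, escaping orbits form a null set in the hyperbolic regime \cite{deSD}. They later proved ergodicity of dispersing two-wall models under a complexity assumption, and raised the same question for models with a potential \cite[Section 9]{deSD2}.

When gravity replaces the second wall, Pustylnikov \cite{Pu77} found analytic motions with an escaping set of infinite measure, and Mar\`o \cite{Maro} showed that bounded and unbounded motions can coexist. The work closest to ours is that of Zhou \cite{Zhou}; see also \cite{DN}. It treats \emph{admissible} motions, which have one singularity per period and satisfy either $\ddot f>0$ throughout or $\ddot f<-g$ throughout. Zhou proves ergodicity and exponential mixing for the torus map that describes the limit of infinite energy. The main theorem of \cite{Zhou} states that the escaping set of the collision map is null. Ergodicity of the collision map itself, which would make almost every orbit oscillatory, is posed there as an open problem.

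In this paper we solve that problem. The answer is positive if $\ddot f<-g$. If $\ddot f>0$ it is negative in general, and positive under a concavity condition that covers the parabolic wall. We also extend recurrence to the largest possible open range of accelerations, with any number of singularities, and find the exact order of the return time tail.

\section{Main Results}

A \emph{wall motion} is a continuous $1$-periodic function $f$, together with a $1$-periodic set $\cB\ni0$ of \emph{break times} having $m<\infty$ points per period. The components of $\mathbb R\setminus\cB$ are called \emph{arcs}, and $f$ is $C^3$ on the closure of each arc. Conditions on $\ddot f$ always include its one-sided limits, as they do in the proofs of \cite{Zhou}.

A collision is described by its time $t$ modulo $1$ and the outgoing velocity $w>0$ relative to the wall. The phase space $M=((0,1)\setminus\cB)\times(0,\infty)$ consists of $m$ \emph{strips}. The collision map $F$ is defined almost everywhere and preserves the infinite measure $d\mu=w\,dt\,dw$. We write $(t_n,w_n)$ for the successive collisions, with $t_n\in\mathbb R$. We call $f$ \emph{hyperbolic} if $\ddot f$ takes no value in $[-g,0]$. Admissible motions are hyperbolic.

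\begin{thm}[Recurrence and Its Rate]\label{rec}
Let $f$ be hyperbolic. There is $V_0$ such that $\liminf w_n\le V_0$ for almost every orbit. In particular the escaping set is null and $F$ is recurrent. For every $V\ge V_0$ there are $c,C>0$ such that, for all $n\ge2$,
\[
\frac{c}{\log n}\le\mu\{w_0\le V,\ w_1>V,\dots,w_n>V\}\le\frac{C}{\log n}.
\]
\end{thm}

\begin{thm}[Ergodicity]\label{erg}
Assume one of the following:
\begin{itemize}
\item[(D)] $\ddot f<-g$, with any finite number of break times per period;
\item[(F)] $\cB=\mathbb Z$, $\ddot f>0$, and $1/(g+\ddot f)$ is concave on $(0,1)$.
\end{itemize}
Then $F$ is ergodic. Almost every orbit is dense in $M$, and hence oscillatory.
\end{thm}

Condition (F) holds for $f(t)=k(\{t\}-\frac12)^2$ with any $k>0$. It is the analogue of Wojtkowski's condition for focusing billiards \cite{Woj}. The concavity assumption cannot be dropped.

\begin{thm}[Elliptic Islands]\label{isl}
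There is a nonempty open subset of $\{f\in C^\infty[0,1]:f(0)=f(1),\ \ddot f>0\}$ on which $F$ has a stable elliptic orbit of period two. For these admissible motions, bounded orbits have positive measure and $F$ is not ergodic.
\end{thm}

\begin{thm}[Optimal Ranges]\label{opt}
Let $\Sigma\subset\mathbb R$ be nonempty and open, and consider all wall motions for which $\ddot f$ takes its values in $\Sigma$.
\begin{itemize}
\item[(a)] All of them have a null escaping set if and only if $\Sigma\cap[-g,0]=\emptyset$.
\item[(b)] All of them are ergodic if and only if $\Sigma\subset(-\infty,-g)$.
\end{itemize}
\end{thm}

\begin{rmk}
In the arXiv version of \cite{Zhou}, the null escaping set is deduced from a lemma of \cite{deSD}. That lemma assumes an invariant measure of bounded density, whereas $\mu$ has density $w$. We therefore prove recurrence from the beginning, also for admissible motions. The difference matters: $\mu\{w\le V\}=V^2/2$, so recurrence is critical, as it is for the Galton board \cite{CD} and the planar Lorentz gas \cite{DSV}.
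\end{rmk}

The proof of Theorem \ref{rec} adapts the energy method for random walks \cite{NW,GL}. The proof of Theorem \ref{erg} uses the Hopf argument on a grid of squares, as in \cite{LW}. In place of a local ergodic theorem, we show that an invariant set has finite perimeter and that hyperbolicity forces this perimeter to vanish.

\section{Preliminaries}

We write $c,C$ for positive constants that may change from line to line, and $|\cdot|$ for area or length.

\subsection{The Collision Map}
Put $q(t)=f(t)+gt^2/2$ and $\kappa=\ddot q=g+\ddot f$. In all cases considered, $\kappa$ is bounded away from $0$. In a freely falling frame, a flight is a chord lying above the graph of $q$. If it has slope $p$ and duration $s=t_1-t_0$, then $w_0=p-\dot q(t_0)$ and $w_1=\dot q(t_1)-p$. Thus
\begin{equation}\label{w}
w_0=\frac{gs}2+\frac{f(t_1)-f(t_0)}s-\dot f(t_0),\qquad
w_1=\frac{gs}2-\frac{f(t_1)-f(t_0)}s+\dot f(t_1).
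\end{equation}
In particular $w_i=gs/2+O(1)$ and $|w_1-w_0|\le C$. A flight is \emph{regular} if it ends transversally at a time outside $\cB$. Near such a flight $F$ is a $C^2$ diffeomorphism.

Let $d=w/\kappa$. For a tangent vector put $\zeta=\kappa\,\delta t$ and $\xi=w\,\delta t=d\cdot\zeta$. Differentiation gives
\begin{equation}\label{dp}
s\,\delta p=\xi_0+\xi_1,\qquad \delta p=\zeta_0+\delta w_0=\zeta_1-\delta w_1 .
\end{equation}
Hence, in the frame $(\zeta,\delta w)$,
\begin{equation}\label{DF}
DF=\frac1{d_1}\begin{pmatrix}s-d_0&s\\ s-d_0-d_1&s-d_1\end{pmatrix}.
\end{equation}
The Jacobian in $(t,w)$ is $w_0/w_1$, so $\mu$ is invariant.

Define the cones $\cC^u=\{\zeta\,\delta w\ge0\}$ and $\cC^s=\{\zeta\,\delta w\le0\}$. Vertical vectors belong to both. The \emph{time reversal} $(t,w)\mapsto(-t,w)$ exchanges the cones and conjugates $F^{-1}$ to the collision map of $f(-t)$. It preserves all our hypotheses.

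Call a flight \emph{defocusing} if $s>\max(d_0,d_1)$ and $s\ge d_0+d_1$. Then $DF\,\cC^u\subset\cC^u$ and $DF^{-1}\cC^s\subset\cC^s$. Moreover, for a nonzero vector in $\cC^u$,
\begin{equation}\label{cone}
|\xi_1|=(s-d_0)|\zeta_0|+s|\delta w_0|>0,\qquad
\frac{\delta w_1}{\zeta_1}=\frac{(s-d_0-d_1)|\zeta_0|+(s-d_1)|\delta w_0|}{(s-d_0)|\zeta_0|+s|\delta w_0|}.
\end{equation}

Along an orbit with flight times $s_n$, \eqref{dp} gives $\delta t_{n+1}=\alpha_n\delta t_n-\beta_n\delta t_{n-1}$, where
\[
\alpha_n=\frac{2\kappa_ns_n-w_n(1+s_n/s_{n-1})}{w_{n+1}},\qquad \beta_n=\frac{w_{n-1}s_n}{w_{n+1}s_{n-1}} .
\]
The ratios $\rho_n=\delta t_{n-1}/\delta t_n$ satisfy $\rho_{n+1}=1/(\alpha_n-\beta_n\rho_n)$. So for two orbits
\begin{equation}\label{rho}
\rho_{n+1}-\rho_{n+1}'=\rho_{n+1}\rho_{n+1}'\big[\alpha_n'-\alpha_n+(\beta_n-\beta_n')\rho_n'+\beta_n(\rho_n-\rho_n')\big].
\end{equation}

\subsection{Fast Flights and the Limit Map}
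Let $f$ be hyperbolic. Fix a large $w_*$, and call a flight \emph{fast} if $w_0\ge w_*/2$. For such a flight
\[
d_i/s=g/(2\kappa_i)+O(1/w_*)\in[-C,\tfrac12-c],
\]
so it is defocusing. Since $|2\kappa/g-1|\ge1+c$, \eqref{cone} gives $\Lambda>1$ such that on $\cC^u$
\begin{equation}\label{fast}
|\delta t_1|\ge\Lambda|\delta t_0|+c|\delta w_0|,\qquad c\le|\delta w_1/\delta t_1|\le C .
\end{equation}
The same holds for $\cC^s$ in backward time.

The \emph{$n$-itinerary} of a point is the list of arcs containing $t_0,\dots,t_n$. Along a curve tangent to $\cC^u$ whose flights are fast, $t_1$ is continuous and strictly monotone. So, as long as the flights stay fast, the $n$-itineraries cut such a curve of bounded length into at most $C^n$ intervals.

For fast flights $\beta_n\le\Lambda$, and $\alpha_n,\beta_n$ are bounded and uniformly Lipschitz in $(t_{n-1},t_n,t_{n+1})$ on each product of arcs. Take two fast orbit segments with the same itinerary and initial vectors in $\cC^u$. Then $c\le|\rho_n|\le\Lambda^{-1}$ for $n\ge2$, and \eqref{rho} yields the distortion bound
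\begin{equation}\label{dist}
|\rho_n-\rho_n'|\le\Lambda^{1-n}|\rho_1-\rho_1'|+C\sum_{i=0}^n\Lambda^{i-n}|t_i-t_i'| .
\end{equation}

The \emph{limit map} $F_\infty$ acts on $((0,1)\setminus\cB)\times\mathbb R$ by
\[
t_1=t_0+\tfrac2g\big(w_0+\dot f(t_0)\big),\qquad w_1=w_0+\dot f(t_0)+\dot f(t_1).
\]
It preserves area and commutes with $w\mapsto w+g/2$. Its derivative is \eqref{DF} with $s=1$ and $d_i=g/(2\kappa_i)$. Hence it satisfies \eqref{fast}, and we count all its steps as fast flights. Suppose that the $F_\infty$-orbit of $(t,w)$ stays $C_N/w$ away from $\cB$ at steps $1,\dots,N$. By \eqref{w}, the $F$-orbit then has the same $N$-itinerary and stays within $C_N/w$ of it. Both maps send a set of positive area from any strip into any other.

\subsection{The Singularity Curves}\label{sing}
Call a line \emph{singular} if it passes through a point $(b,q(b))$ with $b\in\cB$, or is tangent to the graph of $q$. Singular lines form countably many $C^1$ families, and every non-regular flight lies on such a line. Within a family, the height of the line at the time of contact is stationary. For a flight ending at this contact, that means $s\,\delta p=\xi_0$, or
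\[
(s-d_0)\zeta_0+s\,\delta w_0=0 .
\]
Thus the starting point of a non-regular defocusing flight lies on one of countably many $C^1$ curves, and the tangent there is not in $\cC^u$. The same holds for $F_\infty$.

\subsection{Functions of Bounded Variation}
We use compactness and lower semicontinuity in $BV$, and two further standard facts \cite[Chapter 3]{AFP}. For a planar $\eta\in BV_{loc}$, let $\tau$ be a unit field orthogonal to the direction of the measure $D\eta$.
\begin{itemize}
\item[(i)] On any $C^1$ curve, $\tau$ is tangent to the curve $|D\eta|$-almost everywhere.
\item[(ii)] For a $C^1$ diffeomorphism $\Phi$, $|D(\eta\circ\Phi^{-1})|=\Phi_*(\|D\Phi\,\tau\|\,|D\eta|)$.
\end{itemize}
A \emph{$\delta$-square} is a translate of $[0,2\delta]^2$ by a vector of $\delta\mathbb Z^2$.

\begin{lemma}[Compactness]\label{bv}
Let $U\subset\mathbb R^2$ be bounded and open, let $\omega>0$ be continuous on $U$, and let $\eta_j:U\to[0,1]$ be measurable. Suppose that for each $U'\Subset U$ and all small $\delta$ there are sets $G_j$ and numbers $c_{j,Q}\in[0,1]$ with
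\[
\int_{U'\setminus G_j}\omega\le B\delta,\qquad \lim_{j\to\infty}\max_Q\int_{Q\cap G_j}|\eta_j-c_{j,Q}|=0 .
\]
The maximum is over the \emph{good} $\delta$-squares $Q\subset U'$, those with $|Q\setminus G_j|\le|Q|/10$. Then a subsequence converges in $L^1_{loc}$ to some $\eta$ with $\int_U\omega\,d|D\eta|\le CB$, where $C$ is absolute.
\end{lemma}

\begin{proof}
For small $\delta$, $\omega$ is nearly constant on each square in $U'$. Hence the sum of $\int_Q\omega$ over bad squares is at most $CB\delta$. Let $\eta_{j,\delta}$ equal $c_{j,Q}$ on the lower left quarter of a good $Q$, and $0$ on that of a bad one. Two good squares that overlap in half share a part of $G_j$ of area at least $\delta^2$, so their constants differ by $o(1)$ as $j\to\infty$. For $U''\Subset U'$ it follows that
\[
\limsup_j\int_{U''}\omega|\eta_j-\eta_{j,\delta}|\le CB\delta,\qquad
\limsup_j\int_{U''}\omega\,d|D\eta_{j,\delta}|\le CB .
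\]
Let $\delta\to0$ slowly with $j$, apply compactness and lower semicontinuity, and exhaust $U$.
\end{proof}

\begin{lemma}[Transport]\label{tr}
Let $\Phi=F$ or $F_\infty$, and suppose that $\eta_n=\eta_0\circ\Phi^{-n}\in BV_{loc}$ for all $n\in\mathbb Z$. Suppose that all flights starting or ending in the support of some $D\eta_n$ are defocusing.
\begin{itemize}
\item[(a)] If $D\eta_0\ne0$ then, possibly after time reversal, there is a bounded Borel set $Z$ with $|D\eta_0|(Z)>0$ on which $\tau\in\cC^u$ and all forward flights are regular.
\item[(b)] If these flights are fast and $|D\eta_n|\{b<w<b+1\}$ is bounded uniformly in $n$ and $b$, then $D\eta_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The two cones cover all directions. So we may assume that $\tau\in\cC^u$ on a bounded subset of the support with positive $|D\eta_0|$-measure. By Section \ref{sing} and cone invariance, a point of this set with a non-regular forward flight lies on one of countably many $C^1$ curves, with $\tau$ transversal to the curve. By (i) these points form a null set. This proves (a).

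In case (b), if $D\eta_0\neq0$ then (ii) and \eqref{fast} give $|D\eta_n|(\Phi^nZ)\ge c\Lambda^n|D\eta_0|(Z)$. But $\Phi^nZ\subset\{|w|\le Cn\}$, so the left side is $O(n)$, a contradiction.
\end{proof}

\section{Recurrence of the Collision Map}

In this section $f$ is hyperbolic. We set up the notation, state four lemmas, deduce Theorem \ref{rec}, and then prove the lemmas.

\subsection{Background}
Let $\nu(x)$ be the number of break times passed by the flight arriving at $x$, and let $M_a=\{\nu=a\}$. Then $\nu=2mw/g+O(1)$ and $|\nu\circ F-\nu|\le C_0$ for an integer $C_0$. Also $\mu(M_a)\asymp a$ for large $a$, since $d\mu=(w_0w_1/s)\,dt_0\,dt_1$. Fix an integer $L$ so large that
\[
\cL=\{\nu\circ F\le L\}\supset\{w\le2w_*\}.
\]
We will stop orbits when they reach $\cL$, so no hyperbolicity is needed at low energy. Our aim is to estimate
\[
R=R_T(\cL)=\mu\Big(\bigcup_{i=0}^TF^{-i}\cL\Big)=\sum_{n=0}^T\pi_n(\cL),
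\]
where $\pi_n(Y)=\mu\{x\in Y:Fx,\dots,F^nx\notin Y\}$. Constants may depend on $L$, but never on $T$.

For $b\ge w_*$ let $X_b=\{b<w<b+1\}$. Invariance of $\mu$ and the bound $|w_n-w_0|\le C|n|$ give
\begin{equation}\label{near}
|\{x\in X_b:\dist(t_n,\cB)\le\epsilon\}|\le C(1+|n|)^2\epsilon,\qquad n\in\mathbb Z.
\end{equation}

\emph{Leaves.} For $k\ge0$ let $\ell(x)$ be the smaller of $k+1$ and the least $i\ge1$ with $F^{-i}x\in\cL$. Let $\cF_k$ be the $\sigma$-algebra generated by $\ell$, the time $t_{-\ell}$, and the arcs of $t_{1-\ell},\dots,t_0$. Its atom through $x$ is the \emph{$k$-leaf} $W_k(x)$. Note that $M_a$ and $F\cL$ belong to $\cF_k$.

If $w(x)>w_*-1$, then $W=W_k(x)$ is the image of a vertical segment under $\ell$ fast flights. So it is a graph over a $t$-interval, with slope as in \eqref{fast}. We measure lengths on $W$, including $|W|$, by $t$. The conditional measure $\mu_W$ has density proportional to
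\[
\frac{w_{-\ell}w_{1-\ell}}{s_{-\ell}}\prod_{i=2-\ell}^0|\rho_i| .
\]
By \eqref{dist}, the logarithm of this density is uniformly Lipschitz. At each end of $W$, some $t_{-i}$ with $0\le i<\ell$ reaches $\cB$, and $t_{-i}$ varies by at most $\epsilon\Lambda^{-i}$ over a length $\epsilon$. So by \eqref{near},
\begin{equation}\label{ext}
|\{x\in X_b:W_k(x)\text{ does not extend by $\epsilon$ on both sides of }x\}|\le C\epsilon .
\end{equation}

\emph{The martingale.} Let $\psi_k$ be the indicator of $\bigcup_{i=0}^{T-k}F^{-i}\cL$, so that $\psi_k=0$ for $k>T$. Put
\[
h_k=E_\mu[\psi_k\,|\,\cF_k],\qquad h_k^+=E_\mu[\psi_k\,|\,\cF_k,\ \nu\circ F],\qquad e_k=h_k^+-h_k .
\]
On $\cL$ we have $h_k^+=\psi_k$. Off $\cL$ we have $\psi_k=\psi_{k+1}\circ F$ and $h_k^+=h_{k+1}\circ F$. Let $e_{k,n}(x)=e_{k+n}(F^nx)$ if $x,\dots,F^{n-1}x\notin\cL$, and $e_{k,n}(x)=0$ otherwise. Then
\[
\psi_k-h_k=\sum_{n\ge0}e_{k,n}
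\]
is a finite sum of martingale differences on each $k$-leaf. Define
\begin{gather*}
\Gamma_k(W)^2=\sum_{n\ge0}(1+n)^{-3}\int e_{k,n}^2\,d\mu_W,\qquad \Gamma_k(x)=\Gamma_k(W_k(x)),\\
\cE_{k,a}=\sum_{k',a'\ge0}(1+|k-k'|+|a-a'|)^{-3}\int_{M_{a'}}e_{k'}^2\,d\mu,\qquad \lambda_{k,a}=\sqrt{\cE_{k,a}/a}.
\end{gather*}
We regard $\cE_{k,a}$ as the energy near time $k$ and level $a$. Directly from the definitions,
\begin{equation}\label{shift}
\cE_{k',a'}+\int_{M_{a'}}(e_{k'}^2+\Gamma_{k'}^2)\,d\mu\le C(1+|k-k'|+|a-a'|)^3\cE_{k,a}.
\end{equation}

\emph{Stable curves.} Let $n_*(x)=1+\min(T,\inf\{n\ge0:F^nx\in\cL\})$. The $n_*$-itinerary determines $n_*$ and every $\psi_k$. For $\epsilon\le1$ let
\[
G_\epsilon=\{w>w_*:\ \dist(t_n,\cB)\ge2\epsilon\Lambda^{-n}\text{ for }0\le n\le n_*\}.
\]
By \eqref{near}, $|X_b\setminus G_\epsilon|\le C\epsilon$. For $x\in G_\epsilon$, follow the level curve of $t_{n_*}$ through $x$. It is tangent to $\cC^s$, and $|\delta t_n|\le\Lambda^{-n}|\delta t_0|$ along it for $n\le n_*$. So it continues, with the same itinerary, as a graph over $|t-t_0(x)|\le\epsilon$. We call this graph the \emph{stable curve} of $x$. Every $\psi_k$ is constant on it.

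\subsection{Intermediary Lemmas}

\begin{lemma}[Energy Bound]\label{en}
We have $\sum_{k}\int e_k^2\,d\mu\le2R$. Hence $\sum_{k,a}\cE_{k,a}\le CR$.
\end{lemma}

\begin{lemma}[Growth Lemma]\label{gr}
There are $\delta_0,\gamma>0$ and $\theta<1$ with the following property. Call a leaf \emph{long} if $|W|>\delta_0$, and let $\sigma(x)$ be the least $n\ge0$ for which $W_{k+n}(F^nx)$ is long. For all $k$ and all large $a$ there is $Z\subset M_a$ with $\mu(Z)\le Ca^{-\gamma}$ such that $\sigma\le\log^2a$ on $M_a\setminus Z$, and
\[
\mu\{x\in M_a\setminus Z:\sigma\ge n\}\le Ca\theta^n\qquad(n\ge0).
\]
\end{lemma}

\begin{lemma}[Holonomy]\label{hol}
There is $K$ with the following property. Let $Q\subset\{w>w_*\}$ be a $\delta$-square with $|Q\cap G_\epsilon|\ge|Q|/4$, where $K\delta\le\epsilon\le1$. There are numbers $c_k(Q,\epsilon)\in[0,1]$ such that
\[
|h_k(W)-c_k(Q,\epsilon)|\le C_\delta\,\Gamma_k(W)
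\]
whenever, for some $r\in[\delta,\epsilon/K]$, the $k$-leaf $W$ extends by $Kr$ on both sides of a point within $3r$ of $Q$.
\end{lemma}

\begin{lemma}[Poincar\'e Inequality]\label{po}
There are $k_0$ and numbers $c_{k,a}\in[0,1]$ such that, for $k,a\ge k_0$,
\begin{gather}
|c_{k+1,a}-c_{k,a}|+|c_{k,a+1}-c_{k,a}|\le C\lambda_{k,a},\label{p1}\\
\int_{M_a}|h_k-c_{k,a}|\,d\mu\le Ca\lambda_{k,a}+Ca^{-\gamma}.\label{p2}
\end{gather}
\end{lemma}

\subsection{Recurrence and the Return Time}

\begin{proof}[Proof of Theorem \ref{rec}]
\emph{Upper bound for $R$.} For large $a$ let $\chi=1_{\{\nu>a\}}$ and $u=\chi-\chi\circ F$. The function $u$ is supported in $\{|\nu-a|\le C_0\}$. It has zero integral because $1-\chi$ is integrable. Since $\chi\circ F=0$ on $\cL$,
\[
\int\chi\psi_k\,d\mu-\int\chi\psi_{k+1}\,d\mu=\int u\psi_k\,d\mu=\int u\,(e_k+h_k-c_{k,a})\,d\mu .
\]
By Lemma \ref{po} and \eqref{shift}, the right side is at most $C\sqrt{a\cE_{k,a}}+Ca^{-\gamma}$. Also $\int\chi\psi_{k_0}\,d\mu\ge R-Ca^2$. Summing over $k_0\le k\le T$ gives
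\[
R\le Ca^2+CTa^{-\gamma}+C\Big(aT\sum_k\cE_{k,a}\Big)^{1/2}.
\]
Suppose that $T$ is large and $R\ge T/\log T$. For $T^{1/8}\le a\le T^{1/4}$ the first two terms total at most $R/2$, so $R^2/a\le CT\sum_k\cE_{k,a}$. Summing over these $a$ and using Lemma \ref{en}, we get $R^2\log T\le CTR$. Thus in every case $R\le CT/\log T$.

Let $Y=\{w\le V\}$. Since $L$ can be arbitrarily large, $R_T(Y)\le C_VT/\log T$ for every $V$. As $\pi_n(Y)$ is nonincreasing, $\pi_n(Y)\le C_V/\log n$. So almost every point of $Y$ returns to $Y$. By the Poincar\'e recurrence theorem for the first return map, $F$ is recurrent.

\emph{Almost every orbit visits $\cL$.} Let $\cN$ be the set of points whose forward orbit misses $\cL$. By recurrence, $\cN$ is invariant and agrees, modulo null sets, with the set of points whose backward orbit misses $\cL$.

Take $T=2k$ and let $k\to\infty$. Both $\psi_k$ and the $\cF_k$-measurable indicator of $\bigcup_{i=1}^kF^i\cL$ tend to $1-1_\cN$. Hence $\psi_k-h_k\to0$ in every $L^2(M_a)$. By orthogonality of the $e_{k,n}$, also $\Gamma_k\to0$ there.

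Apply Lemma \ref{bv} to the functions $h_k$ on $X_b$, with $\omega=1$ and the sets
\begin{equation}\label{good}
\{x\in G_{K\delta}:W_k(x)\text{ extends by $K\delta$ on both sides of }x\}.
\end{equation}
Its hypotheses hold by \eqref{ext} and Lemma \ref{hol}. So $|D1_\cN|(X_b)\le C$ for all $b\ge w_*$. Since $1_\cN=0$ on $\{w\le2w_*\}$, Lemma \ref{tr}(b) gives $D1_\cN=0$, and then $\mu(\cN)=0$. The first assertion of the theorem follows for any $V_0$ with $\cL\subset\{w\le V_0\}$.

\emph{Lower bound for $R$.} Fix a large $a_1$ and let $a_2=L+C_0(T+2)$. Then $h_k=0$ on $M_{a_2}$. Since $\mu(\cN)=0$, the mean of $h_k$ on $M_{a_1}$ is at least $9/10$ when $T$ is large and $k\le T/2$. For $k_0\le k\le T/2$, Lemma \ref{po} therefore gives
\[
\frac12\le C\sum_{a=a_1}^{a_2}\lambda_{k,a}\le C\Big(\log T\sum_a\cE_{k,a}\Big)^{1/2}.
\]
Squaring, summing over $k$ and using Lemma \ref{en}, we get $R\ge cT/\log T$.

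Thus $R_T(Y)\asymp T/\log T$ for $V\ge V_0$. Finally $R_{jn}(Y)\le R_n(Y)+jn\,\pi_n(Y)$. Taking $j$ fixed and large gives $\pi_n(Y)\ge c/\log n$ for large $n$, and hence for all $n\ge2$ by monotonicity.
\end{proof}

\subsection{Proof of Intermediary Lemmas}

\begin{proof}[Proof of Lemma \ref{en}]
Let $D_k=\int(\psi_k-h_k)^2d\mu$. By orthogonality,
\[
D_k=\int e_k^2\,d\mu+\int_{M\setminus F\cL}(\psi_{k+1}-h_{k+1})^2d\mu .
\]
Since $F\cL\in\cF_{k+1}$, for $k<T$ we have
\[
\int_{F\cL}(\psi_{k+1}-h_{k+1})^2d\mu\le\int_{F\cL}(1-\psi_{k+1})\,d\mu=\pi_{T-k}(\cL).
\]
Thus $\int e_k^2\,d\mu\le D_k-D_{k+1}+\pi_{T-k}(\cL)$ for $k<T$. Also $\int e_T^2\,d\mu=D_T$, and $e_k=0$ for $k>T$. Sum over $k$ and use $D_0\le\int\psi_0\,d\mu=R$.
\end{proof}

The next proof follows the usual scheme of expansion against complexity \cite{CM,CZ}. We bound the complexity only for $F_\infty$. The exceptional set $Z$ absorbs the leaves that are too short for a comparison with $F_\infty$.

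\begin{proof}[Proof of Lemma \ref{gr}]
\emph{Step 1: complexity of the limit map.} Fix $n_0$ with $2^{1/n_0}<\Lambda$. We claim that for each $N$, every sufficiently small subset of a strip carries at most
\[
K_N=C(N+1)^22^{N/n_0}
\]
$N$-itineraries of $F_\infty$. By periodicity in $w$ and compactness, it suffices to count the itineraries that occur arbitrarily near one point of a closed strip.

Orbits of $F_\infty$ solve $t_{n+1}-2t_n+t_{n-1}=\frac4g\dot f(t_n)$. Each itinerary under consideration gives a limiting solution $(\bar t_n)$ issuing from the given point, and $\bar t_{n+1}$ depends only on the arcs up to index $n$. Choose a regular orbit with this itinerary and put $y_n=t_n-\bar t_n$. Then
\begin{equation}\label{diff}
y_{n+1}+y_{n-1}=A_ny_n,\qquad |A_n|>2,
\end{equation}
and the $n$-th arc determines $\sgn A_n$. Call $n\ge1$ a \emph{fork} if $\bar t_n\in\cB$. At a fork, $\sgn y_n$ selects the arc. At other indices there is no choice.

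Let $j\in[1,N]$ be the first index with $|y_j|\ge|y_{j-1}|$, or $j=N+1$ if there is none. For $n\ge j$, \eqref{diff} gives $|y_{n+1}|\ge|y_n|$ and $\sgn y_{n+1}=\sgn(A_ny_n)$. So $\sgn y_j$ and the earlier arcs determine the rest of the itinerary.

For $1\le n\le j-2$, \eqref{diff} gives instead $\sgn y_{n-1}=\sgn(A_ny_n)$. Running the recursion backward, we see that $(\bar t_{n-1},\bar t_n)$ modulo $1$ and $\sgn y_n$ determine all earlier signs, and hence the $n$-itinerary.

Take for $n$ the last fork $\le j-2$ that comes at most $n_0$ steps after another fork $n'$, if there is one. Then $(\bar t_{n-1},\bar t_n)$ modulo $1$ lies in a finite set depending only on $n_0$. Indeed, after adding an integer affine function of the index, we may assume $\bar t_{n'},\bar t_{n'+1}\in[0,1]$. There are then finitely many choices for $\bar t_{n'}$, $\bar t_n$ and the arcs in between. Each choice allows at most one solution, by the maximum principle for \eqref{diff}.

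At most $N/n_0+2$ further forks precede $j$. Counting the choices of $j$, of $n$, of the data at $n$, and of the remaining signs proves the claim.

\emph{Step 2: expansion.} Fix a large $N$ and then a small $\delta_0$. Let $W$ be a $k$-leaf on which $\nu\ge a/2$, with $|W|\le\delta_0$. By \eqref{fast}, the $N$-itineraries of $F$ and $F_\infty$ agree on $W$ outside a subset of length at most $C_N/a$. The $N$-itineraries of $F$ cut $W$ into at most $C^N$ pieces $W_i$. By the Cauchy--Schwarz inequality,
\[
\sum_i\Big(\frac{|W_i|}{|W|}\Big)^{1/2}\le K_N^{1/2}+\Big(\frac{C^NC_N}{a|W|}\Big)^{1/2}\le K_N^{1/2}+1
\]
provided $|W|\ge C_1/a$, where $C_1=C^NC_N$. Now $\mu_W(W_i)\le C|W_i|/|W|$ and $|F^NW_i|\ge\Lambda^N|W_i|$. Since $N$ is large,
\begin{equation}\label{drift}
\int|W_{k+N}(F^Nx)|^{-1/2}d\mu_W\le C\Lambda^{-N/2}(K_N^{1/2}+1)|W|^{-1/2}\le\tfrac12|W|^{-1/2}.
\end{equation}

\emph{Step 3: very short leaves.} Let $\epsilon$ be less than the length of every arc. If $|W_k(x)|<\epsilon$, the two ends of the leaf come from different indices $0\le i<j<\ell$. Then $\dist(t_{-i},\cB)\le\epsilon$ and $\dist(t_{-j},\cB)\le\epsilon\Lambda^{-j}$.

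For given $i$ and $j$, such points of $X_b$ have area at most $C(1+j)^2\Lambda^{-j}\epsilon$, by \eqref{near}. They also have area at most $C^j\epsilon^2$. Indeed, their images under $F^{-j}$ lie over a set of times of length $C\epsilon$, and by \eqref{fast} meet each vertical line in length at most $C^j\epsilon$. Take a weighted geometric mean of the two bounds and sum over $i<j$. For a small $\gamma>0$ we obtain
\begin{equation}\label{short}
|\{x\in X_b:|W_k(x)|<\epsilon\}|\le C\epsilon^{1+2\gamma}.
\end{equation}
In particular $\int_{M_a}|W_k|^{-1/2}d\mu\le Ca$.

\emph{Step 4: conclusion.} Let $Z_1$ be the set of $x\in M_a$ with $|W_{k+n}(F^nx)|<C_1/a$ for some $n\le\log^2a$. By invariance and \eqref{short}, $\mu(Z_1)\le Ca^{-2\gamma}\log^4a$.

Let $S_j$ be the set of $x\in M_a$ with $C_1/a\le|W_{k+iN}(F^{iN}x)|\le\delta_0$ for $0\le i\le j$. For $jN\le\log^2a$, iterating \eqref{drift} gives
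\[
\mu(S_j)\le\int_{S_j}|W_{k+jN}(F^{jN}x)|^{-1/2}d\mu\le Ca2^{-j}.
\]
Points of $M_a\setminus Z_1$ with $\sigma>jN$ lie in $S_j$. So we may take $Z=Z_1\cup\{x\in M_a:\sigma>\log^2a\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hol}]
By Fubini's theorem, Markov's inequality and \eqref{near}, there is a vertical segment $I$ across $Q$ such that $S=I\cap G_\epsilon$ has $|S|\ge|I|/8$ and
\begin{equation}\label{gaps}
|I\cap\{\dist(t_n,\cB)<2\epsilon\Lambda^{-n}\}|\le C_\delta\Lambda^{-n/2}\qquad(n\ge0).
\end{equation}
Stable curves and leaves have slopes of opposite signs, with absolute values in $[c,C]$. So if $K$ is large, the stable curve of each $x\in S$ meets $W$ at exactly one point $Hx$. Distinct stable curves are disjoint, so $H$ is monotone.

Parametrize both $I$ and $W$ by $t_1$, which changes lengths by bounded factors. Let $c_k(Q,\epsilon)$ be the mean of $\psi_k$ over $S$. Let $\varrho\,\mu_W$ be the image under $H$ of normalized length on $S$. Since $\psi_k\circ H=\psi_k$,
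\begin{equation}\label{pair}
c_k(Q,\epsilon)-h_k(W)=\sum_{n\ge0}\int\varrho\,e_{k,n}\,d\mu_W .
\end{equation}
We show that $\varrho$ is well approximated by step functions.

The Jacobian of $H$ is $J(x)=\prod_{n=2}^{n_*}|\rho_n(Hx)/\rho_n(x)|$, where the ratios refer to the tangents of $W$ and $I$. By \eqref{dist}, the logarithm of the $n$-th factor is $O(n\Lambda^{-n})$. Hence $J\asymp1$ and $\varrho\le C_\delta$.

Next, $H$ is Lipschitz on $S$, also across the gaps of $S$. Given $x,y\in S$, let $n$ be the first index $\le n_*$ at which their arcs differ, or $n=n_*$ if there is none. The definition of $G_\epsilon$ gives
\[
|t_n(Hx)-t_n(Hy)|\le2|t_n(x)-t_n(y)|.
\]
The function $t_n$ is continuous and monotone on $[x,y]$ and on $[Hx,Hy]$. By \eqref{dist} and the bound on the factors of $J$, all values of $|dt_n/dt_1|$ on these two intervals are comparable. So $|Hx-Hy|\le C|x-y|$.

Fix $j\ge1$ and write $j'=\min(j,n_*)$. Cut $I$ into at most $C^j$ intervals $I'$ with three properties: the $j'$-itinerary is constant; $t_{j'}$ varies by at most $\Lambda^{-j}$; and each condition defining $G_\epsilon$ with $n\le j'$ holds everywhere or nowhere. Keep only the intervals that meet $S$. By \eqref{gaps}, $\sum|I'\setminus S|\le C_\delta\Lambda^{-j/2}$. Since $H$ is Lipschitz, the convex hulls of the sets $H(I'\cap S)$ exceed $H(S)$ by total length at most $C_\delta\Lambda^{-j/2}$.

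On each $H(I'\cap S)$, $\log\varrho$ oscillates by $O(j\Lambda^{-j})$. For the factors of $J$ with $n\le j'$, and for the density of $\mu_W$, this follows from \eqref{dist}, applied from $I$ and from the vertical segment that generates $W$. The factors with $n>j$ have logarithms of total size $O(j\Lambda^{-j})$. Therefore $\varrho$ is within $C_\delta\Lambda^{-j/2}$, in $L^1(\mu_W)$, of a step function bounded by $C_\delta$ with at most $C^j$ jumps.

The function $e_{k,n}$ is supported on a union of intervals of $W$ with constant $n$-itinerary. Each has length at most $\Lambda^{-n}$, and $e_{k,n}$ has zero mean on each. The step function is constant on all but $C^j$ of them. By the Cauchy--Schwarz inequality,
\[
\Big|\int\varrho\,e_{k,n}\,d\mu_W\Big|\le C_\delta\big(\Lambda^{-j/2}+C^j\Lambda^{-n}\big)^{1/2}\|e_{k,n}\|_{L^2(\mu_W)} .
\]
With $j=1+\lfloor cn\rfloor$ and $c$ small, the coefficient decays exponentially in $n$. Now sum in \eqref{pair}.
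\end{proof}

\begin{proof}[Proof of Lemma \ref{po}]
Let $\Omega_a=\{|w-ga/(2m)|<C_2\}$. Take $C_2$ so large that $\Omega_a$ contains the unit neighborhood of $M_a$ and $|\Omega_a\cap\Omega_{a+1}|\ge1$. Let $c_{k,a}$ be a median of $h_k$ on $\Omega_a$ with respect to area.

\emph{Step 1: an estimate in measure.} We claim that for each $\epsilon>0$ there is $D$ such that
\begin{equation}\label{weak}
|\{x\in\Omega_a:|h_{k+i}-c_{k,a}|>D\lambda_{k,a}\}|\le\epsilon\qquad(k,a\ge D,\ i=0,1).
\end{equation}
Otherwise, for every $j$ there are $T_j$, indices $k_j,a_j\ge j$, and $\lambda_j>j\lambda_{k_j,a_j}$ such that $\pm(h_{k_j+i}-c_{k_j,a_j})>\lambda_j$ on a subset of $\Omega_{a_j}$ of area at least $\epsilon/2$. Along a subsequence, $i$ and the sign are fixed. For $n\in\mathbb Z$ and large $j$ put
\[
\eta_{j,n}=\min\big\{1,\ \max\{0,\ \pm(h_{k_j+n}-c_{k_j,a_j})/\lambda_j\}\big\}.
\]
Translate $w$ by a multiple of $g/2$, depending on $j$, so that the sets $\Omega_{a_j}$ stay in a bounded region. By \eqref{shift}, for each fixed $n$, both $\Gamma_{k_j+n}/\lambda_j$ and $e_{k_j+n}/\lambda_j$ tend to $0$ in $L^2_{loc}$ with respect to area.

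By Lemma \ref{hol}, Lemma \ref{bv} applies with the sets \eqref{good} for $k=k_j+n$. So along a diagonal subsequence $\eta_{j,n}\to\eta_n$ in $L^1_{loc}$, where $|D\eta_n|\{b<w<b+1\}\le C$ for all $n$ and $b$.

Moreover $|\eta_{j,n+1}\circ F-\eta_{j,n}|\le|e_{k_j+n}|/\lambda_j$ off $\cL$. The translates of $F$ converge to $F_\infty$ almost everywhere, with Jacobians tending to $1$. Hence $\eta_{n+1}\circ F_\infty=\eta_n$. By Lemma \ref{tr}(b), each $\eta_n$ is constant on each strip. Since $F_\infty$ connects any two strips, all $\eta_n$ equal one constant. But $\eta_{j,0}=0$ on at least half of $\Omega_{a_j}$, while $\eta_{j,i}=1$ on a subset of area at least $\epsilon/2$. This contradiction proves \eqref{weak}.

Taking $\epsilon=1/4$ and using \eqref{shift}, we obtain \eqref{p1}.

\emph{Step 2: long leaves.} We show that, for large $k$ and $a$, every long $k$-leaf $W\subset M_a$ satisfies
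\begin{equation}\label{long}
|h_k(W)-c_{k,a}|\le C(\Gamma_k(W)+\lambda_{k,a}).
\end{equation}
For small $r$, the middle third of $W$ meets at least $c\delta_0/r$ disjoint $r$-squares, of total area at least $c\delta_0r$. We bound the part of their union outside $G_{Kr}$, treating the defining conditions in three groups.

The condition with $n=0$ removes nothing. By \eqref{near}, those with $n>n_1$ remove area at most $Cr\sum_{n>n_1}n^2\Lambda^{-n}$. Those with $1\le n\le n_1$ remove at most $C_{n_1}r^2$. Indeed, the squares are covered by the vertical translates of $W$ by at most $Cr$, and by \eqref{fast} each translate loses length at most $C_{n_1}r$. Choose $n_1$ large and then $r$ small, independently of $W$. Then one of the squares, $Q$, has $|Q\cap G_{Kr}|\ge|Q|/2$.

Next fix $\delta$ with $r/\delta$ a large integer, and tile $Q$ by $\delta$-squares. By \eqref{ext}, the points of $Q$ whose leaves do not extend by $K\delta$ on both sides have area at most $|Q|/4$. So some tile $Q'$ contains a set $Y\subset G_{Kr}$, with $|Y|\ge|Q'|/4$, whose leaves do extend that far. Lemma \ref{hol}, for $Q'$ and $\epsilon=Kr$, applies both to $W$ and to these leaves. Thus
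\[
|h_k(W)-h_k(y)|\le C(\Gamma_k(W)+\Gamma_k(y))\qquad(y\in Y).
\]
Since $|Y|\ge\delta^2$, \eqref{weak}, \eqref{shift} and Chebyshev's inequality give $y\in Y$ with $\Gamma_k(y)+|h_k(y)-c_{k,a}|\le C\lambda_{k,a}$. This proves \eqref{long}.

\emph{Step 3: all leaves.} Let $Y_n=\{x\in M_a\setminus Z:\sigma=n\}$, with $Z$ from Lemma \ref{gr}. On $Y_n$ we have $h_k=h_{k+n}\circ F^n-\sum_{i<n}e_{k+i}\circ F^i$. By \eqref{long}, \eqref{p1} and \eqref{shift}, on $Y_n$,
\[
|h_k-c_{k,a}|\le\sum_{i<n}|e_{k+i}|\circ F^i+C\,\Gamma_{k+n}\circ F^n+C(1+n)^3\lambda_{k,a}.
\]
Since $\mu(Y_n)\le Ca\theta^n$, the Cauchy--Schwarz inequality and \eqref{shift} bound the integral over $Y_n$ by $C(1+n)^3\theta^{n/2}a\lambda_{k,a}$. Sum over $n$ and add $\mu(Z)$ to get \eqref{p2}.
\end{proof}

\section{Ergodicity of the Collision Map}

In this section we assume (D) or (F). In both cases $F$ is recurrent by Theorem \ref{rec}.

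\subsection{Intermediary Lemmas}
Call a flight \emph{crossing} if it passes a break time. Let $r_n(x)$ count the crossing flights among the first $n$ flights of $x$. A \emph{run} is a maximal sequence of consecutive collisions on one arc. For a tangent vector $u$, put $|u|_*=|\xi|$ in case (D) and $|u|_*=|\zeta|$ in case (F).

\begin{lemma}[Hyperbolicity at All Energies]\label{hyp}
All flights, regular or not, are defocusing. There are $s_*>0$ and $\Lambda>1$ such that $|DF^nu|_*\ge c\Lambda^{r_n}|u|_*$ for $u\in\cC^u$, and the following hold.
\begin{itemize}
\item[(D)] Every flight is crossing. Of two consecutive flights, one has $s>s_*$.
\item[(F)] Crossing flights have $s>s_*$ and $s-d_0-d_1\ge cs$. The others have $w_0\asymp w_1\asymp s$. A run through $(t,w)$ contains at most $C/w$ flights.
\end{itemize}
\end{lemma}

An open set $U\subset M$ has \emph{type $N$} if the following holds whenever the $N$ flights preceding a point of $U$ are regular: one of them is crossing, and the latest crossing one lasts at least $1/N$. By Lemma \ref{hyp}, every open $U\Subset M$ has some type. So does the open set $U_0$ of endpoints of regular crossing flights with $s>s_*$.

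\begin{lemma}[Perimeter Bound]\label{per}
Let $A$ be an invariant set, let $V\ge2$, and let $U\subset\{w<V\}$ have type $N$. Then $\int_Uw\,d|D1_A|\le C_NV^6$.
\end{lemma}

\subsection{Ergodicity}

\begin{proof}[Proof of Theorem \ref{erg}]
Let $A$ be invariant. By Lemma \ref{per}, $1_A\in BV_{loc}(M)$. Suppose that $D1_A\ne0$. Reversing time if necessary, take $Z$ and $\tau$ from Lemma \ref{tr}(a).

By Lemma \ref{hyp}, every orbit from $Z$ visits $U_0$ infinitely often. Shrinking $Z$ and using \eqref{cone}, we find $n_0\ge1$ such that $F^{n_0}Z\subset U_0$ and $|DF^{n_0}\tau|_*\ge c$ on $Z$. Let $n_j(x)$ be the time of the $j$-th later visit to $U_0$. Between times $n_0$ and $n_j$ there are at least $j$ and at most $2j$ crossing flights. Non-crossing flights have $w\le C$. So $x\mapsto F^{n_j(x)}x$ maps $Z$ injectively into $U_0\cap\{w<Cj\}$. Moreover
\[
w_{n_j}\|DF^{n_j}\tau\|\ge|\xi_{n_j}|\ge c\Lambda^j .
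\]
In case (F) the last step uses \eqref{cone} for the final flight, which has $s-d_0\ge cs_*$.

Apply the change of variables (ii) on each level set of $n_j$, and then Lemma \ref{per}. We get $c\Lambda^j|D1_A|(Z)\le Cj^6$ for all $j$, which is impossible.

Hence $1_A$ is constant on each strip. Since $F$ connects any two strips, $A$ is null or conull. Finally, ergodicity and recurrence imply that almost every forward orbit meets every set of a countable base of $M$.
\end{proof}

\subsection{Proof of Intermediary Lemmas}

\begin{proof}[Proof of Lemma \ref{hyp}]
\emph{Case (D).} Here $d_i\le0$, so all flights are defocusing. Since $q$ is strictly concave on each arc, every flight is crossing. Two consecutive flights therefore cover a whole arc, which gives $s_*$. By \eqref{cone}, $|\xi_1|\ge(1+s/|d_0|)|\xi_0|$. Since $|d_0|\le C(1+s)$, the expansion bound follows.

\emph{Case (F).} A non-crossing flight has
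\[
w_0=\int_{t_0}^{t_1}\frac{t_1-t}s\,\kappa(t)\,dt,\qquad w_1=\int_{t_0}^{t_1}\frac{t-t_0}s\,\kappa(t)\,dt .
\]
Thus $w_0\asymp w_1\asymp s$. By concavity of $1/\kappa$,
\begin{equation}\label{woj}
d_0+d_1=\int_{t_0}^{t_1}\kappa(t)\Big(\frac{t_1-t}{s\kappa_0}+\frac{t-t_0}{s\kappa_1}\Big)dt\le s .
\end{equation}
Also $w_1-w_0=O(s^2)$. As in \cite{Hal}, $\log w$ therefore changes by $O(1)$ during a run, and the run has at most $C/w$ flights.

For a crossing flight,
\[
0<w_0+w_1=\dot q(t_1)-\dot q(t_0)\le s\max\kappa-\big(\dot f(1-)-\dot f(0+)\big),
\]
which gives $s_*$. For any flight, \eqref{w} shows that
\[
\Psi:=g(s-d_0-d_1)=\dot f(t_0)-\dot f(t_1)+(1-g/\kappa_0)w_0+(1-g/\kappa_1)w_1,
\]
and $c\le1-g/\kappa\le1$. Write a crossing flight as $t_0\in(0,1)$, $t_1=n+t'$, with $n\ge1$ and $t'\in(0,1]$.

If $t'\le t_0$, then $\dot f(t_0)\ge\dot f(t_1)$. So $\Psi\ge c(\dot f(t_0)-\dot f(t_1)+w_0+w_1)=cgs$.

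If $t'>t_0$, compare with the non-crossing flight from $t_0$ to $t'$, which has data $w_0',w_1'$ and $\Psi'\ge0$. The actual flight is above the wall at the times $t'$ and $n+t_0$. Hence $w_0\ge w_0'$ and $w_1\ge w_1'$. By \eqref{w} the two differences add up to $gn$. So $\Psi\ge\Psi'+cgn\ge cgs/2$.

Thus all flights are defocusing. By \eqref{cone}, $|\zeta_1|\ge\frac{s-d_0}{d_1}|\zeta_0|$. This factor is always at least $1$, and it is at least $1+c$ for crossing flights.
\end{proof}

\begin{proof}[Proof of Lemma \ref{per}]
\emph{Step 1: the Hopf argument.} There is a conull set $M'$ such that $1_A(x)=1_A(y)$ whenever $x,y\in M'$ have forward asymptotic or backward asymptotic orbits. To see this, let $\phi$ be bounded and Lipschitz. By Hopf's ratio ergodic theorem \cite[Section 2.2]{Aar}, the ratios
\[
\sum_{i<n}(\phi e^{-w})\circ F^{\pm i}\Big/\sum_{i<n}e^{-w}\circ F^{\pm i}
\]
converge almost everywhere to the conditional expectation of $\phi$, for the measure $e^{-w}\mu$, on the invariant sets. The denominators diverge, so asymptotic orbits give equal limits. Now let $\phi$ run through a sequence converging rapidly to $1_A$ in $L^1(e^{-w}\mu)$.

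\emph{Step 2: distance to singularities.} Describe the flight from $x=(t_0,w_0)$, with $t_0\in(0,1)$, by the slope $p$ of its line and the height $z$ of that line at time $0$. Then $\delta z=-\xi_0-t_0\delta p$. The map $x\mapsto(p,z)$ has Jacobian $w$ in absolute value and is at most $m$-to-one.

Let $\Delta(x)$ be the distance from $(p,z)$ to the set of singular lines, truncated at $1$. Within this distance the flight is regular and depends smoothly on its line. If $w\le V$, then $|p|,|z|\le CV$. The nearby singular lines then touch the graph at times $|t|\le CV$, so they form at most $CV$ curves of length at most $CV^2$. Hence
\begin{equation}\label{Delta}
\mu\{w\le V,\ \Delta\le\epsilon\}\le CV^3\epsilon .
\end{equation}
Rotating the line about an endpoint of the flight until it is tangent shows that $w_0,w_1\ge\Delta/(CV)$. Translating it to a corner shows that $s\ge\Delta/(CV)$ for a crossing flight. For other flights $s\asymp w_0$.

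\emph{Step 3: level curves.} Orbits from $\{w<V+1\}$ satisfy $w_n\le V+C(1+r_n)$. Let $u$ be a unit vector at such a point with $\delta t_T=0$. Its images up to time $T$ lie in $\cC^s$. By Lemma \ref{hyp} and time reversal, $|DF^nu|_*\le C\Lambda^{-r_n}|u|_*$ for $n\le T$. We claim that for $n<T$,
\begin{equation}\label{speed}
|\xi_n|+|\delta p_n|+|\delta z_n|\le\vartheta(r_n),\qquad \vartheta(r):=CV(1+r)\Lambda^{-r}.
\end{equation}
In case (F), \eqref{dp} and $d_0+d_1\le s$ give $|\delta p_n|\le\max(|\zeta_n|,|\zeta_{n+1}|)$. In case (D), $|\delta p_0|\le C$. For $n\ge1$, the cone condition and \eqref{dp} give $|\delta p_n|\le|\delta p_{n-1}|$, and one of these two flights lasts more than $s_*$. So $|\delta p_n|\le C\max_{|i-n|\le1}|\xi_i|$. This proves \eqref{speed}.

For $\epsilon\le1$, let $G^+$ be the set of $x\in U$ with regular forward orbit and $\Delta(F^nx)>2\epsilon\vartheta(r_n)$ for all $n\ge0$. For $x\in G^+$ and every $T\ge1$, the level curve of $t_T$ through $x$ extends by length $\epsilon$ in both directions. Indeed, by \eqref{speed} the $n$-th line stays within $\Delta(F^nx)/2$ of its initial position. Call this curve $\gamma_T^+(x)$. Define $G^-$, and the level curves $\gamma_T^-$ of $t_{-T}$, by time reversal.

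Each run of a regular orbit contains at most $N$ points of $U$. So for given $y$ and $r$, there are at most $N$ pairs $(x,n)$ with $x\in U$, $F^nx=y$ and $r_n(x)=r$. The same holds in backward time. By invariance and \eqref{Delta},
\begin{equation}\label{bad}
\mu(U\setminus G^\pm)\le CN\sum_{r\ge0}(V+r)^3\epsilon\vartheta(r)\le CNV^4\epsilon .
\end{equation}

Let $T>N$. By \eqref{cone}, the ratio $\delta w/\zeta$ along $\gamma_T^-\cap U$ lies in $[1,CNV]$ in case (D). In case (F) it lies in $[c^N,1]$: it is at least $c$ after a crossing flight, and each other flight reduces it by a bounded factor. So the absolute slope of $\gamma_T^-$ lies in $[1/K,K]$, with $K=C_NV$. The curves $\gamma_T^+$ are monotone in the opposite sense.

Take $\epsilon=CK^2\delta$, and let $Q$ be a $\delta$-square whose $\epsilon$-neighborhood lies in $U$. Then for all $x\in Q\cap G^+$ and $y\in Q\cap G^-$, the curves $\gamma_T^+(x)$ and $\gamma_T^-(y)$ cross transversally at a single interior point $\Pi_T(x,y)$.

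\emph{Step 4: distortion.} By \eqref{Delta}, the equality $\mu\{w<\epsilon\}=\epsilon^2/2$ and the Borel--Cantelli lemma, almost every $x$ admits $c_0>0$ with
\begin{equation}\label{pes}
\Delta(F^nx)\ge c_0(1+n)^{-5},\qquad w_n\ge c_0(1+n)^{-2/3}\qquad(n\ge0).
\end{equation}
In this step and the next, constants may depend on $c_0$ and $V$, but not on $T$. We write $P(n)$ for a bound of the form $C(1+n)^C$. By Lemma \ref{hyp}, \eqref{pes} implies $r_n\ge cn^{1/3}-1$.

Let $x\in G^+$ satisfy \eqref{pes}, and let $x'\in\gamma_T^+(x)$. By Step 2, for $n<T$ the numbers $w_n,w_{n+1},s_n$ of both orbits lie in $[1/P(n),P(n)]$. So \eqref{speed} gives
\begin{equation}\label{close}
|F^nx-F^nx'|\le P(n)\Lambda^{-r_n}\qquad(n<T),
\end{equation}
and the same bound for $|\alpha_n-\alpha_n'|+|\beta_n-\beta_n'|$.

Follow the vertical vectors at $x$ and $x'$, so that $\rho_1=\rho_1'=0$. By Lemma \ref{hyp}, $|\rho_{j+1}\cdots\rho_n|=|\delta t_j/\delta t_n|\le P(n)\Lambda^{r_j-r_n}$, and likewise for $x'$. Products of consecutive $\beta_i$ with $i<n$ telescope and are at most $P(n)$. Iterating \eqref{rho}, we find for $n\le T$
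\[
|\rho_n-\rho_n'|\le P(n)\sum_{j<n}\Lambda^{2(r_j-r_n)}\Lambda^{-r_j}\le P(n)\Lambda^{-r_n}.
\]
Also $|\rho_n|,|\rho_n'|\ge1/P(n)$ for $n\ge2$, and $\partial_wt_T=(s_0/w_1)\prod_{n=2}^T\rho_n^{-1}$. Since $\sum P(n)\Lambda^{-r_n}\le C$,
\begin{equation}\label{ratio}
|\partial_wt_T(x')|\asymp|\partial_wt_T(x)| .
\end{equation}
By \eqref{cone} in backward time, the slope of $\gamma_T^+(x)$ is also bounded independently of $T$. The same statements hold for $\gamma_T^-$.

\emph{Step 5: $1_A$ is almost everywhere constant on $Q\cap G^+\cap G^-$.} Suppose not. By Fubini's theorem there are compact sets
\[
E^+\subset Q\cap G^+\cap M'\cap A,\qquad E^-\subset(Q\cap G^-\cap M')\setminus A,
\]
each of positive length in a vertical line. We may assume that \eqref{pes} holds on $E^+$, and its backward version on $E^-$, with one $c_0$.

Level curves of $t_{\pm T}$ are graphs over $t$, so $\Pi_T$ is injective on $E^+\times E^-$. Locally $\Pi=\Pi_T(x,y)$ is the smooth solution of $t_T(\Pi)=t_T(x)$, $t_{-T}(\Pi)=t_{-T}(y)$. If $\sigma^\pm$ are the slopes of the two curves at $\Pi$, its Jacobian is
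\[
\left|\frac{\partial_wt_T(x)\,\partial_wt_{-T}(y)}{\partial_wt_T(\Pi)\,\partial_wt_{-T}(\Pi)}\right|\frac1{|\sigma^+-\sigma^-|}.
\]
By Step 4 this is bounded below. So the sets $\Pi_T(E^+\times E^-)$ have area at least $c>0$, and they lie in one bounded region. Hence some $x'\in M'$ belongs to infinitely many of them, say $x'=\Pi_T(x_T,y_T)$.

Pass to limits $x_T\to x\in E^+$ and $y_T\to y\in E^-$. Each $F^n$ is continuous at $x$, so \eqref{close} and $r_n\ge cn^{1/3}-1$ show that $x'$ is forward asymptotic to $x$. Likewise it is backward asymptotic to $y$. By Step 1, $1=1_A(x')=0$, a contradiction.

Finally, apply Lemma \ref{bv} with $\eta_j=1_A$, $\omega=w$ and $G_j=G^+\cap G^-$. By \eqref{bad} and $\epsilon=C_NV^2\delta$, we may take $B=C_NV^6$.
\end{proof}

\section{Escaping and Bounded Orbits}

In this section we prove Theorems \ref{isl} and \ref{opt}. We use Moser's stability theorem \cite{Mos}: an elliptic fixed point of a $C^\infty$ area-preserving map is stable if its multipliers are not roots of unity of order at most $4$ and its first Birkhoff coefficient is nonzero. Islands caused by focusing arcs, and local perturbations that create twist, are familiar in billiards \cite{BG,DOP}.

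\begin{lemma}\label{two}
Let $0<s<1$ and $t_\pm=(1\pm s)/2$. Suppose that $f$ is $C^\infty$ near $t_\pm$, with
\[
f(t_-)=f(t_+),\qquad \dot f(t_\pm)=\pm\tfrac g4(1-2s),\qquad \ddot f(t_\pm)=k>0 .
\]
Suppose that the flights from $t_-$ to $t_+$ and from $t_+$ to $t_-+1$ stay strictly above the wall between their ends. Put $d=g/(4(g+k))$, and assume that
\[
\Theta=4\Big(\frac sd-1\Big)\Big(\frac{1-s}d-1\Big)-2\in(-2,2)\setminus\{-1,0\}.
\]
Then, after an arbitrarily $C^\infty$-small change of $f$ near $t_+$, these flights form a periodic orbit to which Moser's theorem applies.
\end{lemma}

\begin{proof}
By \eqref{w}, both flights have $w_0=w_1=g/4$, so they form an orbit of period two. Multiplying the two matrices \eqref{DF} shows that $DF^2$ has trace $\Theta$. This gives the condition on the multipliers.

Add to $f$ a term equal to $\epsilon(t-t_+)^4$ near $t_+$, cut off smoothly. Use the coordinates $(t,v)$ at $t_+$, where $v=w+\dot f(t)$. To third order, the only effect on the return map is to add $8\epsilon(t'-t_+)^3$ to the new velocity, where $t'$ is the new collision time modulo $1$.

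Let $z$ be a complex linear coordinate that diagonalizes the linear part. Then $t'-t_+=bz+\bar b\bar z+O(|z|^2)$ with $b\ne0$, and $\partial z/\partial v\ne0$. The resonant cubic coefficient of the normal form equals the coefficient of $z^2\bar z$ plus an expression in the terms of lower order. So it changes by $24\epsilon b^2\bar b\,\partial z/\partial v$. The first Birkhoff coefficient therefore vanishes for at most one $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isl}]
Take $f\in C^\infty[0,1]$ symmetric about $\frac12$, with
\[
\ddot f>0,\qquad \int_{1/2}^{5/8}\ddot f\,dt=\frac g8,\qquad \ddot f=\frac g6\ \text{ on }[\tfrac58,1].
\]
Apply Lemma \ref{two} with $s=1/4$ and $k=g/6$. Then $d=3/14$ and $\Theta=-1/3$. The short flight is above the wall because $q$ is strictly convex on $[0,1]$. At time $\frac58+u$, the long flight is at height $\frac g4u-\frac{7g}{12}u^2$ above the wall. This is positive for $0<u\le\frac38$, and the second half of the flight is symmetric.

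We thus obtain a motion with $\ddot f>0$ that satisfies the hypotheses of Moser's theorem, and these hypotheses are open. A stable periodic orbit has a bounded invariant neighborhood, so $F$ is not ergodic.
\end{proof}

The next proposition is an elementary case of Pustylnikov's acceleration mechanism \cite{Pu77}.

\begin{prop}\label{esc}
For every $k\in(-g,0)$ there is a wall motion with $\ddot f\equiv k$ whose escaping set contains a nonempty open wandering set, and hence has infinite measure.
\end{prop}

\begin{proof}
Let $f(t)=\frac g4(t-\frac14)+\frac k2(t-\frac14)^2$ on $[0,\frac12]$. On $[\frac12,1]$ use the parabola with $\ddot f=k$ that makes $f$ continuous and periodic. Put $\bar w_n=gn/2-g/4$ and $x_n=(\frac14,\bar w_n)$. By \eqref{w}, $Fx_n=x_{n+1}$ for large $n$, with flight time $n$.

By \eqref{DF}, the matrix $(\bar w_{n+1}/\bar w_n)^{1/2}DF(x_n)$ has determinant $1$ and depends smoothly on $1/n$. Its trace tends to $2+4k/g\in(-2,2)$. So for large $n$ it preserves a Euclidean norm $\|\cdot\|_n$, and these norms can be chosen with $\|\cdot\|_{n+1}=(1+O(n^{-2}))\|\cdot\|_n$.

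On a neighborhood of $x_n$ of fixed size, $F_\infty$ is affine, and by \eqref{w} $F-F_\infty=O(1/n)$ in $C^2$. Let $(y_n)$ be an orbit and put $Y_n=\bar w_n^{1/2}\|y_n-x_n\|_n$. As long as $Y_n\le1$,
\[
Y_{n+1}\le Y_n\big(1+Cn^{-2}+Cn^{-3/2}Y_n\big).
\]
The errors are summable. Hence all orbits starting in a small neighborhood of one $x_n$ stay close to the sequence $(x_n)$ forever.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Sufficiency follows from Theorems \ref{rec} and \ref{erg}. If the open set $\Sigma$ meets $[-g,0]$, it meets $(-g,0)$. Proposition \ref{esc} then gives a motion that has an escaping set of positive measure and is not ergodic.

It remains to treat (b) when $\Sigma$ contains some $k>0$. In Lemma \ref{two} take $s$ slightly larger than $d<1/4$, so that $\Theta\in(-2,-1)$. Near $t_\pm$ let $f$ be the parabolas with the prescribed data. They lie below the trajectory of the ball, because $w=g/4>0$. Extend them to a continuous periodic function lying strictly below the trajectory elsewhere. Replace this extension by an interpolation with short parabolic arcs on which $\ddot f=k$. Lemma \ref{two} now gives a nonergodic motion with $\ddot f$ as close to $k$ as we wish.
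\end{proof}

\section{Conclusions}

Recurrence of the pingpong is decided at high energy. It holds for every hyperbolic wall motion, with the same order of return time tail as the planar random walk. Ergodicity also depends on the low energy region. It always holds when $\ddot f<-g$, whereas for $\ddot f>0$ it depends on the shape of the wall.

Our results do not cover motions for which $\ddot f$ touches $0$ or $-g$. We have not determined whether the tail in Theorem \ref{rec} is asymptotic to a constant multiple of $1/\log n$. It also remains open whether oscillatory orbits have positive measure for the walls of Theorem \ref{isl}.

\begin{thebibliography}{99}

\bibitem{Aar} J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Amer. Math. Soc., 1997.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford Univ. Press, 2000.

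\bibitem{BG} L.~Bunimovich and A.~Grigo. Focusing components in typical chaotic billiards should be absolutely focusing. \emph{Comm. Math. Phys.}, 293:127--143, 2010.

\bibitem{CD} N.~Chernov and D.~Dolgopyat. The Galton board: limit theorems and recurrence. \emph{J. Amer. Math. Soc.}, 22:821--858, 2009.

\bibitem{CM} N.~Chernov and R.~Markarian. \emph{Chaotic Billiards}. Amer. Math. Soc., 2006.

\bibitem{CZ} N.~Chernov and H.-K. Zhang. On statistical properties of hyperbolic systems with singularities. \emph{J. Stat. Phys.}, 136:615--642, 2009.

\bibitem{deSD} J.~De Simoi and D.~Dolgopyat. Dynamics of some piecewise smooth Fermi--Ulam models. \emph{Chaos}, 22:026124, 2012.

\bibitem{deSD2} J.~De Simoi and D.~Dolgopyat. Dispersing Fermi--Ulam models. \emph{Ann. H. Lebesgue}, 8:453--554, 2025.

\bibitem{DOP} M.~J. Dias Carneiro, S.~Oliffson Kamphorst, and S.~Pinto-de-Carvalho. Elliptic islands in strictly convex billiards. \emph{Ergodic Theory Dynam. Systems}, 23:799--812, 2003.

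\bibitem{DN} D.~Dolgopyat and P.~N\'andori. Infinite measure mixing for some mechanical systems. arXiv:1812.01174.

\bibitem{DSV} D.~Dolgopyat, D.~Sz\'asz, and T.~Varj\'u. Recurrence properties of planar Lorentz process. \emph{Duke Math. J.}, 142:241--281, 2008.

\bibitem{Fermi} E.~Fermi. On the origin of the cosmic radiation. \emph{Phys. Rev.}, 75:1169--1174, 1949.

\bibitem{GL} A.~Gaudilli\`ere and C.~Landim. A Dirichlet principle for non reversible Markov chains and some recurrence theorems. \emph{Probab. Theory Related Fields}, 158:55--89, 2014.

\bibitem{Hal} B.~Halpern. Strange billiard tables. \emph{Trans. Amer. Math. Soc.}, 232:297--305, 1977.

\bibitem{LaLe} S.~Laederich and M.~Levi. Invariant curves and time-dependent potentials. \emph{Ergodic Theory Dynam. Systems}, 11:365--378, 1991.

\bibitem{LW} C.~Liverani and M.~Wojtkowski. Ergodicity in Hamiltonian systems. In \emph{Dynamics Reported}, vol.~4, pages 130--202. Springer, 1995.

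\bibitem{Maro} S.~Mar\`o. Coexistence of bounded and unbounded motions in a bouncing ball model. \emph{Nonlinearity}, 26:1439--1448, 2013.

\bibitem{Mos} J.~Moser. \emph{Stable and Random Motions in Dynamical Systems}. Princeton Univ. Press, 1973.

\bibitem{NW} C.~St. J.~A. Nash-Williams. Random walk and electric currents in networks. \emph{Proc. Cambridge Philos. Soc.}, 55:181--194, 1959.

\bibitem{Pu77} L.~D. Pustylnikov. Stable and oscillating motions in nonautonomous dynamical systems. II. \emph{Trudy Moskov. Mat. Ob\v{s}\v{c}.}, 34:3--103, 1977.

\bibitem{Pu83} L.~D. Pustylnikov. On Ulam's problem. \emph{Theoret. and Math. Phys.}, 57:1035--1038, 1983.

\bibitem{Ulam} S.~M. Ulam. On some statistical properties of dynamical systems. In \emph{Proc. Fourth Berkeley Symposium}, vol.~3, pages 315--320. Univ. of California Press, 1961.

\bibitem{Woj} M.~Wojtkowski. Principles for the design of billiards with nonvanishing Lyapunov exponents. \emph{Comm. Math. Phys.}, 105:391--414, 1986.

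\bibitem{Zhar} V.~Zharnitsky. Instability in Fermi--Ulam ping-pong problem. \emph{Nonlinearity}, 11:1481--1487, 1998.

\bibitem{Zhou} J.~Zhou. A piecewise smooth Fermi--Ulam pingpong with potential. \emph{Ergodic Theory Dynam. Systems}, 42:1847--1870, 2022. arXiv:1912.01154.

\end{thebibliography}

\end{document}
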